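# Small universal rigid sets in flip graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinkle proved by compactness that, for all but two surfaces $S$ and each target $S'$, the flip graph of $S$ contains a finite rigid set depending on $S'$. We construct one explicit set that is rigid for every target, even for locally injective maps. It has radius at most 3 and at most $8d$ vertices, where $d$ is the number of arcs in a triangulation. The radius and the linear order are optimal. We determine exactly which flip graphs admit non-geometric embeddings. We also settle the open case of the once-marked torus for all closed once-marked targets and all targets of sufficiently large genus.

## 1. Introduction

Surfaces are compact, connected and oriented, with a nonempty finite set of marked points meeting each boundary component. Write $S_{g,n,(p_1,\dots,p_b)}$ for the surface of genus $g$ with $n$ interior marked points and $p_i$ marked points on its $i$th boundary component. The numbers of arcs and triangles in a triangulation are
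$$d(S)=6g+3b+3n+\textstyle\sum p_i-6,\qquad t(S)=4g+2b+2n+\sum p_i-4.$$
The flip graph $\mathcal F(S)$ is connected and locally finite, with finitely many mapping class group orbits of vertices. Source surfaces always have $t(S)\ge2$, since otherwise $\mathcal F(S)$ is a point.

Suppose that cutting $S'$ along a multiarc $Q$ gives a surface $S''$ and possibly some triangles, and that $h:S\to S''$ is a homeomorphism. Then $U\mapsto h(U)\cup Q$ is an injective homomorphism $\mathcal F(S)\to\mathcal F(S')$. We call such maps *geometric*.

A finite subgraph $X\subset\mathcal F(S)$ is a *finite rigid set for $(S,S')$* if every injective homomorphism $X\to\mathcal F(S')$ has a unique injective extension to $\mathcal F(S)$. A homomorphism is *locally injective* if it is injective on the neighbours of each vertex.

### Previous results

Extending work of Korkmaz and Papadopoulos [KP], Aramayona, Koberda and Parlier [AKP] proved that every injective homomorphism $\mathcal F(S)\to\mathcal F(S')$ is geometric, unless $S$ is an essential subsurface of $S_{0,n}$ with $n\le4$ or of $S_{1,n}$ with $n\le2$. They left open which of these exclusions are necessary. They also conjectured that the trivalent tree $\mathcal F(S_{1,1})$ embeds non-geometrically in the flip graph of any once-marked surface of genus at least 2.

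Shinkle [Sh, Theorem 1.1] proved that a finite rigid set for $(S,S')$ exists whenever $S\not\cong S_{0,0,(1,1)},S_{1,1}$. In general her set depends on $S'$ and comes with no bound on its size or radius. Sadanand and Shinkle [SS] later transferred the result to arc complexes.

Shinkle also settled the case $S=S_{0,0,(1,1)}$. For $S=S_{1,1}$, she settled the targets $S_{1,1}$, $S_{1,0,(1)}$, and those of genus zero with $n+b\le3$. She left open whether any flip graph other than $\mathcal F(S_{1,1})$ contains a trivalent tree.

### New results

**Theorem A.** *Let $S\not\cong S_{0,0,(1,1)},S_{1,1}$. There is an explicit connected subgraph $X_S\subset\mathcal F(S)$, of radius at most $3$ and with at most $8d(S)$ vertices, with the following property. For every surface $S'$, every locally injective homomorphism $X_S\to\mathcal F(S')$ has exactly one locally injective extension to $\mathcal F(S)$, and this extension is injective.*

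In particular, $X_S$ is a finite rigid set for all targets at once.

**Theorem B.** *Suppose $S$ is not one of*
$$S_{0,1,(2)},\quad S_{0,1,(3)},\quad S_{0,2,(1)},\quad S_{0,3},\quad S_{0,0,(1,1)},\quad S_{1,1}.$$
*Then every locally injective homomorphism $\mathcal F(S)\to\mathcal F(S')$ is geometric. For each of these six surfaces there is a non-geometric injective homomorphism to some flip graph.*

**Theorem C.** *Let $t(S)\ge4$, and let $X$ be a finite rigid set for $(S,S')$ for every $S'$. Then $X$ has at least $d(S)+1$ vertices. If $t(S)\ge5$, then $X$ does not lie in the ball of radius $2$ about any of its vertices.*

**Theorem D.**

1. *For every $g\ge1$, the graph $\mathcal F(S_{g,1})$ has a spanning forest whose components are infinite trivalent trees.*
2. *There is $g_0$ such that $\mathcal F(S')$ contains an infinite trivalent tree whenever $S'$ has genus at least $g_0$.*

*For any target $S'$ as in (1) or (2), a finite rigid set for $(S,S')$ exists if and only if $S\not\cong S_{0,0,(1,1)},S_{1,1}$.*

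Theorem B answers the question of [AKP]. Theorem D(1) proves their conjecture for closed surfaces. We do not compute $g_0$, and the case $S=S_{1,1}$ remains open for the targets of smaller genus not mentioned above.

## 2. Short cycles and tests

We regard the triangles of a triangulation $T$ as abstract triangles whose sides are arcs or boundary segments. The *dual graph* has a vertex for each triangle and an edge for each arc. An arc is flippable exactly when it is not a loop of this graph. An *ear* is a triangle of dual degree one.

Write $T_a$ for the flip of $T$ along $a$, and $T_{ab}=(T_a)_b$. The *star* of $T$ consists of $T$, its neighbours, and the edges at $T$. For distinct flippable arcs $a,b$, let $m_T(a,b)\in\{0,1,2\}$ count the triangles having both as sides.

**Lemma 2.1** ([Sh, Lemma 3.2 and its proof]; see also [KP]). *Flip graphs have no 3-cycles. The path $T_a,T,T_b$ lies on a 4-cycle exactly when $m_T(a,b)=0$, and on a 5-cycle exactly when $m_T(a,b)=1$. This cycle is unique. Its vertices are $T,T_a,T_{ab},T_{ba},T_b$, with $T_{ab}=T_{ba}$ in the first case.*

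Call this *short cycle* $C_T(a,b)$.

Let $\lambda:Y\to\mathcal F(S')$ be locally injective, where $Y\subset\mathcal F(S)$. Fix $T\in Y$ and put $T'=\lambda(T)$. For each edge $TT_a$ of $Y$, define the flippable arc $\bar a\in T'$ by $\lambda(T_a)=T'_{\bar a}$. The map $a\mapsto\bar a$ is injective.

A short cycle has diameter two, so $\lambda$ is injective on it. Lemma 2.1 therefore gives the following.

**Lemma 2.2.** *If $C_T(a,b)\subset Y$, then*
$$m_{T'}(\bar a,\bar b)=m_T(a,b),\qquad \lambda(T_{ab})=T'_{\bar a\bar b}.$$
*In particular, $\bar b$ is the same whether computed at $T$ or at $T_a$. The restriction of $\lambda$ to a short cycle is determined by its values on three consecutive vertices.*

Suppose $a,b,c$ are distinct flippable arcs with $m_T(a,b)=m_T(b,c)=1$. Then $a$ and $c$ each occur once as a side of the quadrilateral with diagonal $b$, and both remain flippable in $T_b$. They have three possible relative positions.

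| Position | Meaning | $m_{T_b}(a,c)-m_T(a,c)$ |
|---|---|---|
| joined | in the same triangle with $b$ | $-1$ |
| opposite | opposite sides of the quadrilateral | $0$ |
| split | adjacent sides meeting at an end of $b$ | $+1$ |

Call $(b;a,c)$ a *test* if also $m_T(a,c)\le1$ and $m_{T_b}(a,c)\le1$. Its *test graph* is
$$C_T(a,b)\cup C_T(b,c)\cup C_T(a,c)\cup C_{T_b}(a,c).$$

**Lemma 2.3.** *If $Y$ contains this test graph, then $\bar a,\bar c$ have the same relative position around $\bar b$ as $a,c$ have around $b$.*

*Proof.* Lemma 2.2 preserves all four values of $m$, and the table recovers the position from them. ∎

Related uses of short cycles at neighbouring vertices appear in work on automorphisms of cluster exchange graphs [CZ, La].

Now suppose that every arc of $T$ is flippable and that $Y$ contains the star of $T$. A *realization* of $\lambda$ consists of an injection $f$ from the triangles of $T$ to those of $T'$, together with affine bijections $h_\Delta:\Delta\to f(\Delta)$. These must send each arc side $a$ to a side $\bar a$ and agree along the arcs of $T$.

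**Lemma 2.4.** *Suppose also that $Y$ is a union of short cycles through $T$ and test graphs at $T$. If $\lambda$ has a realization, it extends to a geometric map.*

*Proof.* Put $Q=T'\setminus\{\bar a:a\in T\}$. Cutting $S'$ along $Q$ leaves the triangles $f(\Delta)$, glued to form a copy of $S$, and some isolated triangles. The resulting geometric map agrees with $\lambda$ on the star of $T$. By Lemma 2.2 it agrees on the short cycles through $T$ in $Y$. It then agrees on the last cycle of each test graph, which contains the consecutive vertices $T_{ba},T_b,T_{bc}$. ∎

## 3. The rigid set

Throughout this section, $t(S)\ge4$ or $S$ is a pentagon.

**Lemma 3.1.** *The surface $S$ has a triangulation $T$ whose dual graph is simple and has no 3-cycle containing two vertices of degree two. It has two ears if $S$ is a polygon, and none otherwise.*

*Proof.* Put $N=n+b$. If $g=0$ and $N=1$, take a fan. If $g=0$ and $N=2$, use only arcs joining the two boundary components, or joining the boundary to the interior marked point. The dual graph is then a cycle of length $t(S)\ge4$.

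Otherwise, first triangulate the closed surface $S_{g,N}$. For $S_{0,3}$ and $S_{1,1}$, take two triangles joined along three arcs. For $S_{g,1}$ with $g\ge2$, take a fan in the $4g$-gon with opposite sides identified. Its dual graph is the path on $1,\dots,4g-2$ together with the edges
$$\{1,2g\},\qquad \{2g-1,4g-2\},\qquad \{i,i+2g\}\quad(1\le i\le2g-2),$$
so it is simple. Add further marked points by subdividing a triangle into three. This preserves simplicity and turns the triple edge into $K_4$.

To open a marked point into a boundary component with $p_i$ segments, choose $p_i$ arc ends there, allowing repetitions. Widen each chosen arc into a triangle with a boundary side at that end. This subdivides edges of the dual graph.

If the dual graph was a triple edge, then $t(S)\ge4$ requires at least two subdivisions. Each marked point meets at least two arcs, so we can subdivide two different edges. The result is therefore simple in every case. A 3-cycle with two vertices of degree two would be a subdivided loop, and there were no loops. ∎

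Fix such a $T$. Define $X_S$ to be the union of:

1. all pentagons $C_T(a,b)$;
2. for each triangle with three arc sides $a,b,c$, one test graph for $(b;a,c)$;
3. for each arc $b$ between two non-ears, one test graph for a test $(b;a,c)$ with $a,c$ opposite if possible, and split otherwise;
4. for each arc $a$ of an ear, all the cycles $C_T(a,c)$.

The test in (3) exists. Simplicity makes any opposite pair of arcs a test. If there is no such pair, both triangles have dual degree two and their other arcs $a,c$ are split. The condition on 3-cycles then gives $m_T(a,c)=0$, so $m_{T_b}(a,c)=1$.

**Size.** The graph $X_S$ contains the star of $T$, and each of its vertices is within distance three of $T$ in $X_S$. Let $d=d(S)$, and let $t_i$ count the triangles of dual degree $i$.

The star has $1+d$ vertices. Item (1) adds at most $6t_3+2t_2$, and item (2) adds at most $t_3$. In (3), an opposite test adds at most two vertices and a split test at most three. There are at most $t_2$ split tests. So (1)–(3) use at most
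$$1+3d+7t_3+3t_2$$
vertices. Without ears, $3t_3+2t_2=2d$, and this is at most $1+23d/3\le8d$. For a polygon, $t_3=0$ and $t_2=d-1$, and (4) adds at most $2(d-1)$ vertices. The total is again at most $8d$.

**Proposition 3.2.** *Every locally injective $\lambda:X_S\to\mathcal F(S')$ extends to a geometric map.*

*Proof.* We construct a realization.

Let $\Delta$ be a non-ear with arc sides $a,b$. By (1), there is a unique triangle $f(\Delta)$ with sides $\bar a,\bar b$. If $\Delta$ has a third arc $c$, then (2) shows that $\bar c$ is the third side of $f(\Delta)$. This matching of sides determines $h_\Delta$.

Let $b$ separate non-ears $\Delta_1,\Delta_2$, with test $(b;a,c)$ from (3). The arcs $\bar a,\bar c$ are not joined, so $f(\Delta_1)\ne f(\Delta_2)$. The map $h_{\Delta_1}$ sends the end of $b$ meeting the side $a$ to the end of $\bar b$ meeting the side $\bar a$. The same holds for $h_{\Delta_2}$ and $c$. The two ends in question coincide exactly in the split position. By Lemma 2.3, the maps agree along $b$.

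If $\Delta$ is an ear with arc $a$, its neighbour $\Delta_1$ is not an ear. Let $f(\Delta)$ be the triangle across $\bar a$ from $f(\Delta_1)$, and choose $h_\Delta$ to agree with $h_{\Delta_1}$ along $a$.

Finally, suppose $f(\Delta_1)=f(\Delta_2)$ with $\Delta_1\ne\Delta_2$. Adjacent triangles have distinct images, so these two share no arc. Since $a\mapsto\bar a$ is injective, they have at most three arcs between them. Hence one is an ear, with arc $a$. Let $c$ be an arc of the other.

The common image contains $\bar a$ and $\bar c$. A triangle of $T$ containing $a$ and $c$, if there is one, is adjacent to the ear and so has a different image. Thus $m_{T'}(\bar a,\bar c)>m_T(a,c)$, contradicting (4) and Lemma 2.2. So $f$ is injective, and Lemma 2.4 applies. ∎

## 4. Uniqueness

Propagation along short cycles is used in [AKP, Sh]. Case 1 below follows [Sh, Lemma 5.2].

**Proposition 4.1.** *Let $t(S)\ge4$ or $S=S_{1,0,(1)}$. Two locally injective homomorphisms $\mathcal F(S)\to\mathcal F(S')$ that agree on a star are equal.*

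*Proof.* It suffices to pass from agreement on the star of $U$ to agreement on the star of a neighbour $V$. Write $U=V_b$. Lemma 2.2 gives the following, on any surface:

$(\ast)$ If $m_V(a,b)\le1$, the maps agree at $V_a$.

Indeed, three consecutive vertices of $C_V(a,b)$ lie in the star of $U$.

Suppose $m_V(a,b)=2$, and let the two triangles have sides $a,b,c$ and $a,b,e$. Since $t(S)\ge3$, we have $c\ne e$, and we may assume that $c$ is an arc leading to a third triangle $\Delta$. By $(\ast)$, the two maps have the same $\bar b$ and $\bar c$ at $V$. These arcs share exactly one triangle. It therefore suffices to show, for either map, that $\bar a,\bar b,\bar c$ bound a triangle.

*Case 1: $\Delta$ has a flippable side $x\notin\{c,e\}$.* Then $m_V(x,c)=1$ and $m_V(x,a)=m_V(x,b)=0$. Both $\bar a$ and $\bar b$ lie in the triangle at $\bar c$ that does not contain $\bar x$.

*Case 2: $e$ is an arc and is not a side of $\Delta$.* Then $m_V(c,e)=0$ and $m_{V_e}(a,b)=1$. So $(c;a,b)$ is a joined test at $V_e$. By Lemmas 2.2 and 2.3, the arcs $\bar a,\bar b,\bar c$ bound a triangle after $\bar e$ is flipped. That flip does not change the triangles at $\bar c$, since $m(\bar c,\bar e)=0$.

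*Case 3: neither holds.* Then these three triangles make up $S$. Thus $S=S_{1,0,(1)}$, and $e$ is a side of $\Delta$. There are no interior marked points, so no flip creates a folded triangle. Hence the two copies of $b$ are opposite around $a$, and vice versa. It follows that $(a;c,e)$ and $(b;c,e)$ are opposite tests. By Lemma 2.3, both $\bar a$ and $\bar b$ lie in the triangle at $\bar c$ that does not contain $\bar e$. ∎

Propositions 3.2 and 4.1 prove Theorems A and B when $t(S)\ge4$.

## 5. Surfaces with two or three triangles

There are ten such surfaces. Five have finite flip graphs, and for these we take $X_S=\mathcal F(S)$.

For the quadrilateral, the graph is an edge and every homomorphism is geometric. The pentagon is covered by Proposition 3.2.

The graphs of $S_{0,1,(2)}$, $S_{0,3}$ and $S_{0,1,(3)}$ are, respectively, a two-edge path, a three-edge star, and the union of three pentagons through a trivalent vertex $T$. Locally injective maps from them to flip graphs are injective. In the last case, use injectivity on each pentagon and the equality $T'\setminus T'_{\bar a\bar b}=\{\bar a,\bar b\}$.

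All three graphs embed in the flip graph of a hexagon, around a triangulation with an interior triangle. These embeddings are not geometric, because a hexagon has no interior marked point.

The line $\mathcal F(S_{0,0,(1,1)})$ and the tree $\mathcal F(S_{1,1})$ have uncountably many embeddings in $\mathcal F(S_{1,1})$. Only countably many are geometric. Three surfaces remain.

### The annulus $A=S_{0,0,(1,2)}$

Number the arcs joining the two boundary components as $x_i$, $i\in\mathbb Z$, so that the triangulations using only such arcs are $T^i=\{x_{i-1},x_i,x_{i+1}\}$. Every other triangulation is adjacent to some $T^i$. Write $T=T^0=\{x,y,z\}$. Its triangles have cyclically ordered sides
$$\Delta_{xy}=(x,y,\beta),\qquad \Delta_{yz}=(y,z,\gamma),\qquad \Delta_{xz}=(x,z,\alpha),$$
where $\alpha,\beta,\gamma$ are the boundary segments. Let $X_A$ be the union of the graphs of the opposite tests $(x;y,z)$ and $(z;x,y)$. It has at most 14 vertices.

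Given $\lambda$, define $f$ and the $h_\Delta$ as in Proposition 3.2. The tests show that $f(\Delta_{xz})$ differs from the other two images and that the maps agree along $x$ and $z$. The other two images also differ, since otherwise a second triangle would contain $\bar x$ and $\bar z$. The three maps all preserve orientation or all reverse it, so they agree along $y$ too. Thus $\lambda$ extends geometrically.

Each $T^i$ has a simple dual graph. By $(\ast)$, agreement on the star of $T$ spreads to the stars of all $T^i$. This proves uniqueness.

### The torus $S_{1,0,(1)}$

Glue $\alpha$ to $\beta$, obtaining a fourth arc $a$ of $T$. Let $X_S$ consist of $X_A$ and the graph of the opposite test $(a;y,z)$. It has at most 21 vertices.

The new test forces $\bar a$ to be the third side of both $f(\Delta_{xy})$ and $f(\Delta_{xz})$. Orientation again gives agreement along $a$, so $\lambda$ extends geometrically. Uniqueness is Proposition 4.1.

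### The disk $S_{0,2,(1)}$

Instead glue $\beta$ to $\gamma$, obtaining the unique arc $a$ that joins the interior marked points. Put $X_S=X_A\cup C_T(a,x)\cup C_T(a,z)$. It has at most 19 vertices.

Let $A^+=S_{0,0,(2,2)}$ be obtained from $A$ by attaching an ear along $\alpha$, and let $T^+=\{x,y,z,\alpha\}$. With $a$ and $\alpha$ identified, $T$ and $T^+$ have the same signed adjacency quiver:
$$x\to y\to z,\qquad x\to z\to a\to x.$$

We use [FST, §7, Theorem 7.11]. For a surface with boundary, the flip graph embeds in the graph of tagged triangulations, with equality when there are no interior marked points. The latter is the cluster exchange graph determined by the quiver, and flips correspond to mutations. Hence there is an injective homomorphism $\iota:\mathcal F(S)\to\mathcal F(A^+)$ matching the labelled stars of $T$ and $T^+$. It is not geometric, since $A^+$ has no interior marked point.

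Given $\lambda$, apply the annulus argument to $X_A$. The arc $\bar a$ shares exactly one triangle with each of $\bar x,\bar z$. There are two possibilities.

- It is the third side of both $f(\Delta_{xy})$ and $f(\Delta_{yz})$. Then $\lambda$ has a realization and extends geometrically.
- It joins $f(\Delta_{xz})$ to a fourth triangle. The four triangles then define a geometric map $\phi:\mathcal F(A^+)\to\mathcal F(S')$. The injective map $\phi\circ\iota$ agrees with $\lambda$ on the star of $T$, and hence on $X_S$ by Lemma 2.2.

For uniqueness, note that every loop arc of $S$ encloses a folded triangle. A triangulation without loops contains $a$, because three arcs from the boundary point to interior points cannot bound a triangle. So the triangulations without folded triangles are the $T^i\cup\{a\}$.

In each of these, the only pair with $m=2$ is $\{x_i,a\}$. Thus $(\ast)$ spreads agreement along all their stars. Every other triangulation is reached from one of them by flips that create outer sides of folded triangles. Such a side has $m\le1$ with every other flippable arc, so $(\ast)$ applies again.

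This completes the proofs of Theorems A and B. ∎

## 6. Proof of Theorem C

**The set $X$ is connected.** Embed $\mathcal F(S)$ in an infinite flip graph. If $X$ were disconnected, a mapping class could move one component arbitrarily far from the others. The resulting injection could not extend, since homomorphisms do not increase distances.

**No arc belongs to every vertex of $X$.** Suppose $a$ does. Fix $T\in X$, and call an arc of $T$ *moving* if some vertex of $X$ omits it.

If all moving arcs lie in one component $S'$ of $S$ cut along $a$, then $X$ embeds in $\mathcal F(S')$. All degrees there are less than $d(S)$, whereas $\mathcal F(S)$ has a vertex of degree $d(S)$. So there is no injective extension.

Otherwise $a$ separates two moving arcs. Form $S'$ by cutting along $a$ and inserting a strip of more than $t(S)$ triangles. Keeping the strip's triangulation fixed gives an injection $\lambda:X\to\mathcal F(S')$. By Theorem B, an extension would be geometric. Both moving arcs would then lie in a connected subgraph of the dual graph of $\lambda(T)$ with only $t(S)$ vertices. The strip prevents this.

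Thus each arc of $T$ is flipped along some edge of a spanning tree of $X$ rooted at $T$, and each edge removes only one arc. So $X$ has at least $d(S)+1$ vertices.

**The radius.** Suppose $t(S)\ge5$ and $X$ lies in the ball $B$ of radius two about $T\in X$. By Lemma 2.1, $B$ consists of the star, the short cycles through $T$, and pendant edges $T_aT_{ab}$. Such a pendant edge occurs in exactly two situations:

- $a$ and $b$ are the outer and inner sides of a folded triangle;
- $m_T(a,b)=2$ and the two copies of $b$ are opposite around $a$.

Choose a triangle $\Delta_1$ with at least two flippable sides. Let $W$ consist of $\Delta_1$ and the triangle sharing two arcs with it, if there is one. Some triangle $\Delta_2\notin W$ also has at least two flippable sides, since otherwise $t(S)\le4$.

Reverse the cyclic order of the sides of the triangles in $W$, and reglue all triangles orientably. This gives a triangulated surface $(S',T')$ with the same labelled dual graph. By the description of $B$, matching the labels gives an isomorphism $\lambda$ from $B$ to the corresponding ball about $T'$.

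An extension of $\lambda|_X$ is geometric. Since $d(S')=d(S)$, it comes from a homeomorphism $h$. Each arc of $T$ is flipped along an edge of $X$, so $h$ sends it to the arc of $T'$ with the same label. Distinct triangles have distinct sets of arcs, so $h$ also preserves the labels of triangles. But then $h$ reverses orientation on $\Delta_1$ and preserves it on $\Delta_2$, which is impossible. ∎

## 7. Trivalent trees for closed once-marked surfaces

Let $\Sigma=S_{g,1}$. There are no folded triangles, so every arc is flippable and each triangle has three distinct sides.

Give $\Sigma$ a hyperbolic metric with a cusp at the marked point, and represent arcs by geodesics. Geodesic rays leaving the cusp are parametrized by a circle. The arc ends of a triangulation divide this circle into open intervals, one for each corner of a triangle. We identify corners with these intervals. Flipping the side opposite a corner splits that corner in two. This is the elementary move of Mosher [Mo].

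*Proof of Theorem D(1).* Choose a point $r$ of the circle that is not the end of any arc. Let $\kappa(T)$ be the corner of $T$ containing $r$, and let $P(T)$ be the flip of $T$ along the opposite side. Then $\kappa(P(T))\subsetneq\kappa(T)$, so $P$ has no periodic points.

If $P(U)=T$, the new arc is one of the two sides bounding $\kappa(T)$. Conversely, flipping either of these sides merges $\kappa(T)$ into a corner opposite the new arc. So $T$ has exactly two preimages under $P$.

The edges $\{T,P(T)\}$ therefore form a trivalent spanning subgraph. Any cycle in it would be a periodic orbit of $P$. ∎

## 8. Trivalent trees in large genus

A boundary side cannot be flipped, so the preceding argument fails for surfaces with boundary. We show that a random sequence of Mosher's moves can be shortened by a fixed proportion. In large genus, this saving exceeds the cost of avoiding a boundary side. The following lemma turns the surplus into a tree. Products of graphs are Cartesian.

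**Lemma 8.1.** *Let $G$ be an infinite connected graph of bounded degree. Suppose vertices $v_w$ are indexed by the finite words $w$ in $N$ letters, each vertex being used a bounded number of times. Suppose $d_G(v_w,v_{wi})\le\ell-2$ for every word $w$ and letter $i$, and*
$$N\ge(2\ell+1)2^\ell.$$
*Then some power $G^M$ contains an infinite rooted binary tree.*

*Proof.* Let $Y$ be the rooted $N$-ary tree with each edge subdivided into $\ell$ edges. We first embed $Y$ in a power of $G$.

Colour the words with finitely many colours, say $k$, so that distinct words with $d_G(v_w,v_{w'})\le2\ell$ have different colours $c(w)\ne c(w')$. Regard vertices of the cube $K_2^k$ as sets of colours. In $G\times K_2^k\times\mathbb N$, represent $w$ by $(v_w,\{c(w)\},z_w)$, with $z_w$ defined recursively as follows.

To go from $w$ to $wi$, add the colour $c(wi)$, follow a geodesic in $G$, advance in $\mathbb N$, and delete $c(w)$. Choose the advance so that the path has length $\ell$. The first two coordinates of an interior vertex of this path determine $\{w,wi\}$, so this embeds $Y$. Both $K_2$ and the ray $\mathbb N$ embed in $G$.

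It remains to embed a binary tree in $Y^{2\ell}$. View a vertex as the positions of $2\ell$ numbered tokens. Start with two tokens at each depth $0,\dots,\ell-1$.

Read a binary string in rounds of $\ell$ bits. For $j=\ell-1,\dots,0$ in turn, the next bit selects one of the two tokens whose depth was congruent to $j$ modulo $\ell$ at the start of the round. Advance that token one edge away from the root. Each completed round again leaves two tokens in each residue class.

The last move of a round has $N$ choices. Use it to record the round's bits and the number of the token that made the previous record, or "none" in the first round.

The final positions determine all the records, in order along each token's path. The latest record belongs to the unique token that holds one more record than the number of times it is mentioned. Removing that record and repeating recovers all completed rounds in order. The remaining displacements determine the unfinished round. Thus distinct strings give distinct vertices. ∎

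We now verify the hypothesis of Lemma 8.1 for $G=\mathcal F(S_{g,0,(1)})$ with $g$ large.

### Step 1. The random walk

Keep $\Sigma=S_{g,1}$ and put $t=4g-2$. A *state* is a triangulation of $\Sigma$ with a chosen corner. A step $L$ or $R$ flips the opposite side and chooses the left or right half of the corner.

Each step is invertible, by flipping the appropriate side of the new corner. Thus $L$ and $R$ permute the finite set $\Omega$ of *types*, meaning states up to orientation-preserving homeomorphism. Choose a uniform initial type and independent fair letters. The type is then uniform at every time.

Call the triangle containing the corner the *head*, and give names to the other triangles. A step *enters* the triangle across the flipped side. Of the two new triangles, the one that is not the head inherits the entered triangle's name.

Fix $K\ge3$. A state is *clear* if every sequence of $K+1$ steps from it enters distinct named triangles. Let $p_g$ be the probability that a uniform type is not clear. We claim that $p_g\to0$ as $g\to\infty$.

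Pair the sides of $t$ labelled oriented triangles uniformly at random. Let $\mathcal E$ be the event that the glued surface has one vertex. Conditioning on $\mathcal E$ and choosing a uniform corner gives a uniform type. By [WL] (see also [Ch, §6.2]),
$$|\Omega|=\frac{2(6g-3)!}{12^g\,g!\,(3g-2)!}.$$
Stirling's formula gives
$$\mathbb P(\mathcal E)=\frac{|\Omega|\,t!\,3^t}{3t\,(3t-1)!!}\sim\frac2{3t}.$$

Let $Z$ count the dual cycles of length at most $K+1$. In the pairing model, $\mathbb E Z^2=O_K(1)$ [Bo]. Cauchy–Schwarz gives $\mathbb E(Z\mid\mathcal E)=O_K(\sqrt t)$. The steps follow a nonbacktracking dual path until it first meets itself. So a state is clear unless its head is within distance $K+1$ of such a cycle. Hence $p_g=O_K(t^{-1/2})$.

### Step 2. Shortcuts

A *pass* is a pair of consecutive steps with the same letter that enter different triangles. It takes place in a pentagon with vertices $0,1,2,3,4$ and changes the diagonals by
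$$\{14,13\}\longrightarrow\{03,13\}\longrightarrow\{03,02\}.$$
The head changes from $014$ to $012$. The entered triangles form a quadrilateral, with diagonal $13$ before the pass and $03$ afterwards. Flipping that diagonal gives $24$ in both cases. With this diagonal flipped, the pass takes a single flip:
$$\{14,24\}\longrightarrow\{02,24\}.\tag{1}$$

A *candidate* is a time at which the state is clear and the next four letters are $RLLR$. A given time is a candidate with probability $(1-p_g)/16$. The middle two steps are its first pass.

When a triangle of this quadrilateral is next entered, that step and the following one form another pass through the same quadrilateral with conditional probability $1/4$. Indeed, exactly one letter directs the walk towards the diagonal, and that letter must be repeated.

Call the candidate *successful* if the next two visits to its quadrilateral, should they occur, are both such passes. The fourth step of the candidate enters a different triangle, so these visits use fresh letters. The conditional probability of success is therefore at least $1/16$.

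The *lifetime* of a successful candidate runs from its first pass through its third, and is infinite if the third never occurs. Two successful candidates *conflict* if their quadrilaterals share a named triangle and their lifetimes overlap.

In a conflict, the later candidate's first pass shares a step with a pass of the earlier one. That first pass is a maximal run of equal letters, so the two passes coincide. Hence each candidate conflicts with at most two later ones.

In particular, at most $3t$ successful candidates are in progress at a given time $n$. Among those finished by time $n$, greedily select at least one third with no conflicts. The expected number selected is at least
$$\frac{1-p_g}{768}\,n-O_g(1).\tag{2}$$

For each selected candidate, flip its diagonal just before the first pass, perform all three passes using (1), and flip the diagonal back. No other step in its lifetime touches its quadrilateral, and selected candidates do not conflict. So these changes can all be made together. Each replaces six flips by five, and the endpoints of the path are unchanged.

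### Step 3. Restoring the boundary

Collapse the boundary of $S_{g,0,(1)}$ to the marked point. The triangle on the boundary becomes a bigon, which we collapse to an arc. A vertex of $G$ thus projects to a triangulation of $\Sigma$ with one distinguished arc end, where the boundary was.

A flip of any other arc lifts to one flip in $G$ and keeps the distinguished end. Flipping either arc of the boundary triangle leaves the projected triangulation unchanged. It *slides* the distinguished end to the next arc end, in either chosen direction. Consecutive ends belong to different arcs, so every flip in $\Sigma$ lifts after at most one slide.

Let $n$ be a multiple of $K$. Cut the walk into blocks at the times $jK$, postponing a cut by one step if it would split a selected pass. Each shortened block has at most $K+1$ flips, so it needs at most $K+1$ slides.

Suppose the state at time $jK$ is clear, and let $\rho$ be the longest run of equal letters in the block. The initial head and the triangles entered during the block form a polygon, whose outer sides may be identified in $\Sigma$. At most $\rho+1$ diagonals meet any vertex of this polygon.

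Each selected quadrilateral currently flipped is either inside the polygon or shares no triangle with it. The shortened block therefore flips only diagonals of the polygon. At its start, each original corner has been split at most once, so at most $2\rho+3$ diagonals meet a vertex. After at most $2\rho+3$ slides, the distinguished arc is not a diagonal of the polygon. The whole block then lifts with no further slides.

The expected longest run in $K+1$ fair letters is $O(\log K)$. Combining these estimates with (2) bounds the length of the lifted path. The bound depends only on the initial type and the letters, and holds for every initial lift. Its expectation is at most
$$n\left(1-\frac{1-p_g}{768}+O\!\left(\frac{\log K}{K}\right)+2p_g\right)+O_g(1).$$
Put $\varepsilon=1/2000$. Choose $K$, and then $g$, so that this is at most $(1-2\varepsilon)n$ for all large multiples $n$ of $K$.

### Step 4. Conclusion

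By averaging and Markov's inequality, some type $\omega$ has $N\ge\varepsilon2^n$ words of length $n$ whose bound is at most $(1-\varepsilon)n$. Since $L$ and $R$ permute $\Omega$, each word can be extended by at most $|\Omega|$ letters to return to type $\omega$. This costs at most $2|\Omega|$ further flips in $G$.

Concatenate these $N$ extended words in all possible ways, lifting each in turn. We obtain vertices $v_w$ satisfying the distance condition of Lemma 8.1 with
$$\ell=\lfloor(1-\varepsilon)n\rfloor+2|\Omega|+2.$$
The final corners of distinct concatenations are disjoint or strictly nested intervals. A triangulation has only $3t$ corners, so each vertex is used at most $3t$ times. For large $n$ we have $N\ge(2\ell+1)2^\ell$. Lemma 8.1 gives a rooted binary tree in some $G^M$.

*Proof of the rest of Theorem D.* If $S'$ has genus greater than $Mg$, then $M$ loops at one marked point cut off copies of $S_{g,0,(1)}$ with disjoint interiors. Fixing a triangulation of the remainder embeds $G^M$ in $\mathcal F(S')$.

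A rooted binary tree contains every ball of the trivalent tree. By [Sh, Proposition 3.1], a locally finite connected graph embeds in a flip graph whenever all its balls do. This proves (2), with $g_0=Mg+1$.

Every finite subgraph of the trivalent tree is fixed pointwise by a nontrivial automorphism. So whenever $\mathcal F(S')$ contains that tree, uniqueness of extensions fails and $(S_{1,1},S')$ has no finite rigid set. By [Sh, Theorem 1.2], neither does $(S_{0,0,(1,1)},S')$ when $\mathcal F(S')$ is infinite and $S'\not\cong S_{0,0,(1,1)}$. Theorem A covers every other source. ∎
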